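\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CX}{\mathcal X}
\newcommand{\iu}{\mathrm i}
\newcommand{\eu}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[The Bethe--Sommerfeld conjecture for dispersive crystals]
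{The Bethe--Sommerfeld conjecture for dispersive photonic crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Bethe--Sommerfeld conjecture for Maxwell's equations in
three-dimensional periodic media of Drude--Lorentz type: every sufficiently
high frequency belongs to the spectrum. The lattice is arbitrary, and the
oscillator strengths and resonance frequencies are bounded measurable functions
of any size. The media may be anisotropic or magnetic and may have a continuum
of resonances in a bounded interval. The threshold frequency is estimated in
terms of the plasma frequency and the highest resonance, uniformly over all
arrangements of the materials in the unit cell. The result rests on an
inequality for all periodic media, dispersive or not: a complete band gap at a
high frequency $\omega$ requires a material contrast of at least a constant
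times $\omega^{-3/2}/\log\omega$. Both statements are derived from a theorem on
isotropic symmetric first order systems, which need not be elliptic.
\end{abstract}

\maketitle

\section{Introduction}

A periodic medium can prevent waves of certain frequencies from propagating in
any direction. In one dimension there are typically infinitely many such band
gaps. Bethe and Sommerfeld conjectured that, for an electron in a
three-dimensional crystal, no gaps remain at high energy. For Schr\"odinger
operators this was proved by Skriganov in dimension three \cite{Skr85} and by
Parnovski for smooth potentials in all dimensions $d\ge2$ \cite{Par08}. There are
versions for non-smooth potentials \cite{Kar97}, for smooth magnetic potentials
\cite{PS10}, and for certain elliptic systems with smooth coefficients
\cite{LMPPS21}.

Much less is known about the same question for photonic crystals, that is, for
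the periodic Maxwell system (see \cite{Kuc01,Kuc16}). Vorobets \cite{Vor09} showed
that the number of gaps is finite for media that are homogeneous in one
direction and have a separable permittivity. In the opposite direction, Ammari,
Gao, and Qiu \cite{AGQ26} recently constructed a medium with infinitely many gaps
for planar TE modes. We are not aware of a positive result for any general class
of three-dimensional crystals.

In its usual form the question concerns a permittivity that does not depend on
the frequency $\omega$. The limit $\omega\to\infty$, however, is precisely where
this idealization breaks down: the permittivity of a real material tends to that
of the vacuum like $\omega^{-2}$ \cite[\S78]{LL84}. The standard description is
the Drude--Lorentz model
\begin{equation}\label{eq:DL}
 \epsilon(x,\omega)=1+\sum_{\ell=1}^L\frac{p_\ell(x)^2}{\omega_\ell(x)^2-\omega^2},
 \qquad x\in\R^3 .
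\end{equation}
In this paper we prove the conjecture for all media \eqref{eq:DL} with bounded,
measurable, periodic $p_\ell$ and $\omega_\ell$, and for their anisotropic and
magnetic analogues. No smallness, symmetry, or regularity of interfaces is
assumed. For media whose high frequency limit varies in space we do not decide
the question, but we obtain a lower bound for the contrast at which a gap can
open.

Our starting point is a method of Dahlberg and Trubowitz \cite{DT82}, developed
further in \cite{HM98,PS01a,PS01b}. In a gap, the number of Bloch eigenvalues below
a given level does not depend on the quasi-momentum. For a homogeneous medium it
is a number of lattice points in a ball, and a Fourier coefficient shows that it
fluctuates. As in the work of Parnovski and Sobolev \cite{PS01a,PS01b}, we compare
the two counts in the mean over the quasi-momentum. The law \eqref{eq:DL} is
critical for this comparison: in three dimensions the lower bound for the
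fluctuation and the error given by the norm of the perturbation are both of
order $\omega$, so that only weak materials can be treated in this way.
Moreover, the Maxwell operator is neither elliptic nor semi-bounded, and the
mean value of the perturbation splits the two polarizations.

We therefore count the negative eigenvalues of a finite dimensional Schur
complement. The change of this index is estimated by a Hilbert--Schmidt norm, in
the manner of Birman and Schwinger. Its mean value is controlled by the volume
in which two translated neighbourhoods of Fermi surfaces intersect. We bound
this volume uniformly in the translation, and this is why no decay of the
Fourier coefficients of the medium is needed beyond Parseval's identity.

Section~\ref{sec:frame} introduces the class of systems and the block operator
matrices that describe dispersion. Section~\ref{sec:const} contains the geometric
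estimates for constant coefficients. In Section~\ref{sec:per} we prove the index
estimate and the abstract results, Theorems~\ref{thm:pot} and~\ref{thm:BS}. In
Section~\ref{sec:app} they are applied to photonic crystals
(Theorems~\ref{thm:Maxwell} and~\ref{thm:contrast}), and an example shows that the
resonance frequencies have to be bounded.

We write $\sigma(T)$ and $\sigma_{\rm ess}(T)$ for the spectrum and the essential
spectrum of a self-adjoint operator $T$. A gap is a connected component of
$\R\setminus\sigma(T)$. For a Hermitian matrix $T$, $\ind T$ is the number of
negative eigenvalues, counted with multiplicities. The Hilbert--Schmidt norm is
denoted by $\|\cdot\|_{\rm HS}$ and the Lebesgue measure of a set $X$ by $|X|$.
The relation $f\lesssim g$ means $f\le Kg$ with a constant $K$ that depends only
on the lattice $\Gamma$ and the symbol $a$ fixed in the next section.

\section{Operator theoretic framework}\label{sec:frame}

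Let $\Gamma\subset\R^3$ be a lattice with unit cell $\Omega$ and dual lattice
$\Gamma^*=\{n\in\R^3: n\cdot\gamma\in2\pi\Z\text{ for all }\gamma\in\Gamma\}$. Let
$\CK$ be the closed parallelepiped spanned by a basis of $\Gamma^*$. Periodic
always means $\Gamma$-periodic.

Let $a(\xi)=\xi_1a_1+\xi_2a_2+\xi_3a_3$ with Hermitian $q\times q$ matrices
$a_1,a_2,a_3$. We assume that $a$ is \emph{isotropic}, i.e.\ that there are
constants
\begin{equation}\label{eq:speeds}
 c_1\ge\dots\ge c_r>0\ge c_{r+1}\ge\dots\ge c_q,\qquad r\ge1,
\end{equation}
such that $a(\xi)$ has the eigenvalues $c_1|\xi|,\dots,c_q|\xi|$ for every
$\xi\in\R^3$. Since $-a(\xi)=a(-\xi)$, the symbol $-a$ is isotropic with the same
constants, and $\|a(\xi)\|=c_1|\xi|$. The operator $A:=a(-\iu\nabla)$ is
self-adjoint on its maximal domain in $L^2(\R^3;\C^q)$. For the Maxwell operator
we have $q=6$, and the constants \eqref{eq:speeds} are $1,1,0,0,-1,-1$.

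A dispersive medium is obtained by coupling $A$ to internal degrees of freedom
(see \cite{Tip98,FS05}). Let $\mathfrak h$ be a separable Hilbert space, and let
$B(x):\mathfrak h\to\C^q$ and $C(x)=C(x)^*:\mathfrak h\to\mathfrak h$ be periodic,
weakly measurable, uniformly bounded operator functions. We denote the
corresponding multiplication operators by $B$, $C$ and consider the self-adjoint
block operator matrix
\begin{equation}\label{eq:block}
 \CA=\begin{pmatrix}A&B\\B^*&C\end{pmatrix},\qquad
 \dom\CA=\dom A\oplus L^2(\R^3;\mathfrak h).
\end{equation}
By a \emph{potential} we mean a periodic function
$V\in L^\infty(\R^3;\C^{q\times q})$ with Hermitian values. At a fixed frequency,
$\CA$ reduces to a perturbation of $A$ by a potential. This is the standard
relation between a block operator matrix and its Schur complement (see
\cite[Section~2.3]{Tre08} or \cite[Proposition~2.1]{ELT15}).

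\begin{proposition}\label{prop:schur}
Let $\omega\in\R$, $|\omega|>\|C\|$, and
$V_\omega(x):=-B(x)(C(x)-\omega)^{-1}B(x)^*$. Then
\begin{enumerate}
\item[\rm i)] $V_\omega$ is a potential with
$\|V_\omega\|_\infty\le\|B\|^2/(|\omega|-\|C\|)$;
\item[\rm ii)] $\omega\in\sigma(\CA)$ if and only if $\omega\in\sigma(A+V_\omega)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Claim i) is clear. Claim ii) holds since, with $Y:=B(C-\omega)^{-1}$,
\[
 \CA-\omega=\begin{pmatrix}I&Y\\0&I\end{pmatrix}
 \begin{pmatrix}A+V_\omega-\omega&0\\0&C-\omega\end{pmatrix}
 \begin{pmatrix}I&0\\Y^*&I\end{pmatrix}. \qedhere
\]
\end{proof}

For $k\in\CK$ let $A_k:=a(-\iu\nabla+k)$ in $L^2(\R^3/\Gamma;\C^q)$, and let $\CA_k$
be the operator matrix \eqref{eq:block} over the torus with $A_k$ in place of $A$.
The Floquet transform represents $A+V$ and $\CA$ as direct integrals of $A_k+V$
and $\CA_k$ over $\CK$ (see \cite{Kuc16}). These fibres need not have compact
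resolvent, but they depend continuously on $k$.

\begin{proposition}\label{prop:floquet}
For every potential $V$ we have $\sigma(A+V)=\bigcup_{k\in\CK}\sigma(A_k+V)$.
Likewise, $\sigma(\CA)=\bigcup_{k\in\CK}\sigma(\CA_k)$.
\end{proposition}

\begin{proof}
Let $\omega\in\R$. Since $A_k-A_{k'}=a(k-k')$ has norm $c_1|k-k'|$, the function
$k\mapsto\dist(\omega,\sigma(A_k+V))$ is continuous on $\CK$. Hence its essential
infimum, which equals $\dist(\omega,\sigma(A+V))$, is its minimum. The same
argument applies to $\CA$.
\end{proof}

\section{Constant coefficients: Fermi surfaces and lattice points}
\label{sec:const}

In this section $V_0$ is a constant Hermitian matrix with $\|V_0\|\le v$. Let
$\la_1(\xi)\ge\dots\ge\la_q(\xi)$ be the eigenvalues of $a(\xi)+V_0$. By the min-max
principle,
\begin{equation}\label{eq:b}
 \la_j(\xi)=c_j|\xi|+b_j(\xi),\qquad |b_j(\xi)|\le v .
\end{equation}
We study the Fermi surfaces $\{\la_j=\rho\}$, $j=1,\dots,r$. They are close to
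spheres, but they may touch each other and need not be smooth. Set
\[
 \rho_j:=\frac{\rho}{c_j},\qquad m_0:=\min_{m\in\Gamma^*\setminus\{0\}}|m|,\qquad
 w:=\min\Big\{1,\frac{c_rm_0}{32}\Big\}.
\]
From now on we assume that
\begin{equation}\label{eq:standing}
 v\le v_0,\qquad \rho\ge\rho_0 .
\end{equation}
Here $v_0\in(0,w/24]$ and $\rho_0\ge16$ depend only on $\Gamma$ and $a$; in the
proofs we decrease $v_0$ and increase $\rho_0$ finitely many times.

\subsection{Regularity of the eigenvalues}

\begin{lemma}\label{lem:lip}
For $j=1,\dots,r$ and $|\xi|,|\xi'|\ge\rho_1/2$,
\[
 |b_j(\xi)-b_j(\xi')|\lesssim\frac v\rho\,|\xi-\xi'| .
\]
\end{lemma}

\begin{proof}
The two points can be joined in $\{|\xi|\ge\rho_1/4\}$ by a polygon of length at
most $2|\xi-\xi'|$. So it suffices to consider a segment in this region, with unit
direction $e$. By Rellich's theorem \cite[Section~II.6]{Kat95}, the continuous
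function $\la_j$ is piecewise analytic along the segment, and apart from finitely
many points
\[
 \partial_eb_j(\xi)=(Zu,u),\qquad Z:=a(e)-c_j\,\frac{e\cdot\xi}{|\xi|},
\]
where $u$ is a normalized eigenvector of $a(\xi)+V_0$ at $\la_j(\xi)$.

Let $P=P(\xi)$ be the orthogonal projection onto $\ker(a(\xi)-c_j|\xi|)$. It is
smooth for $\xi\ne0$, since the multiplicities are constant. Differentiating
$(a(\xi)-c_j|\xi|)P(\xi)=0$ and multiplying by $P$ from the left, we obtain $PZP=0$.
Further,
\[
 (a(\xi)-c_j|\xi|)u=(b_j(\xi)-V_0)u
\]
has norm at most $2v$. If $g$ is the least distance between two different numbers
in \eqref{eq:speeds}, it follows that $\|u-Pu\|\le2v/(g|\xi|)$. Therefore
$|(Zu,u)|\le2\|Z\|\,\|u-Pu\|\lesssim v/\rho$.
\end{proof}

In particular, for $j\le r$ and every unit vector $\theta$,
\begin{equation}\label{eq:radial}
 \la_j(t\theta)-\la_j(t'\theta)\ge\frac{c_j}2(t-t'),\qquad t\ge t'\ge\frac{\rho_1}2,
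\end{equation}
while $\la_j(\xi)\le\rho/2+v<\rho-w$ for $|\xi|\le\rho_1/2$.

\subsection{Volume estimates}

For $j=1,\dots,r$ and $0<s\le w$ we introduce the shells
\[
 \Sigma_j(s):=\{\xi\in\R^3:|\la_j(\xi)-\rho|\le s\}.
\]
By \eqref{eq:b} and the choice of $w$,
\begin{equation}\label{eq:thin}
 \big||\xi|-\rho_j\big|\le\frac{2w}{c_r}\le\frac{m_0}{16},\qquad\xi\in\Sigma_j(s).
\end{equation}

\begin{proposition}\label{prop:shell}
Let $i,j\in\{1,\dots,r\}$ and $s,t\in[\rho^{-2},w]$. Then
\begin{enumerate}
\item[\rm i)] $|\Sigma_i(s)|\lesssim\rho^2s$;
\item[\rm ii)] $|\Sigma_i(s)\cap(\Sigma_j(t)-m)|\lesssim\rho^2st$, uniformly in
$m\in\Gamma^*\setminus\{0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
i) By \eqref{eq:radial}, each ray from the origin meets $\Sigma_i(s)$ in an interval
of length at most $4s/c_i$. Together with \eqref{eq:thin}, this shows that the part
of $\Sigma_i(s)$ in a cone of solid angle $\alpha$ has measure
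$\lesssim\alpha\rho^2s$.

ii) Let $(z,h,\varphi)$ be cylindrical coordinates with axis $\R m$, where
$z=\xi\cdot m/|m|$ and $h$ is the distance to the axis. The part of $\Sigma_i(s)$
with $h\le1$ lies in two cones of solid angle $\lesssim\rho^{-2}$. Its measure is
thus $\lesssim s\le\rho^2st$, and it remains to estimate the measure of
\[
 X:=\{\xi\in\Sigma_i(s):\ \xi+m\in\Sigma_j(t),\ h>1\}.
\]
Put $y=(y_1,y_2):=(|\xi|,|\xi+m|)$. Then
\begin{equation}\label{eq:bipolar}
 y_1^2=z^2+h^2,\qquad y_2^2-y_1^2=2|m|z+|m|^2 .
\end{equation}
Hence $(y,\varphi)$ are coordinates off the axis, with
\begin{equation}\label{eq:jac}
 \dd\xi=h\dd z\dd h\dd\varphi=\frac{y_1y_2}{|m|}\dd y\dd\varphi .
\end{equation}
On $X$ we have $y_1,y_2,|z|\lesssim\rho$.

We claim that two points $\xi,\xi'\in X$ with the same angle $\varphi$ satisfy
\begin{equation}\label{eq:inverse}
 |\xi-\xi'|\lesssim\rho\,|y-y'| .
\end{equation}
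Indeed, \eqref{eq:bipolar} yields
\[
 |z-z'|\lesssim\frac\rho{|m|}\,|y-y'|,\qquad
 (h+h')\,|h-h'|\lesssim\rho\Big(1+\frac\rho{|m|}\Big)|y-y'| .
\]
Fix $\kappa\in(0,1/c_1]$ such that any two different numbers among
$1/c_1,\dots,1/c_r$ have distance at least $2\kappa$. If $|m|\ge\kappa\rho$, then
\eqref{eq:inverse} follows from $h,h'>1$. If $|m|<\kappa\rho$, then \eqref{eq:thin}
gives $|\rho_i-\rho_j|\le|m|+m_0/8<2\kappa\rho$, and so $\rho_i=\rho_j$. In this case
$|y_1-y_2|\le m_0/8\le|m|/8$, whence
\[
 |z|\le\frac{|m|}2+\frac{y_1+y_2}{16}\le\frac34\rho_i,\qquad
 h=\sqrt{y_1^2-z^2}\ge\frac{\rho_i}2 .
\]
Since $|m|\ge m_0$, we obtain \eqref{eq:inverse} again.

Now consider
\[
 F(\xi):=\Big(\frac{\la_i(\xi)}{c_i},\frac{\la_j(\xi+m)}{c_j}\Big)
 =y+\Big(\frac{b_i(\xi)}{c_i},\frac{b_j(\xi+m)}{c_j}\Big).
\]
For $\xi,\xi'$ as above, Lemma~\ref{lem:lip} and \eqref{eq:inverse} imply
\[
 |F(\xi)-F(\xi')-(y-y')|\lesssim v\,|y-y'|.
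\]
If $v_0$ is small enough, we conclude that $|y-y'|\le2|F(\xi)-F(\xi')|$. The set
$F(X)$ lies in a rectangle of area $4st/(c_ic_j)$. So, for fixed $\varphi$, the
section of $X$ in the $y$-plane is the image of a subset of this rectangle under
a map with Lipschitz constant $2$, and its area is at most $16st/(c_ic_j)$. Now
\eqref{eq:jac} shows that $|X|\lesssim\rho^2st$.
\end{proof}

\subsection{Fluctuation of the counting function}

For $k\in\CK$ let
\[
 N_0(k):=\#\big\{(n,j)\in\Gamma^*\times\{1,\dots,r\}:\la_j(n+k)<\rho\big\}.
\]
For a single ball the following estimate is known, and its proof goes back to
\cite{DT82}. We have to rule out cancellation between different sheets and to
control their deformation by $V_0$.

\begin{proposition}\label{prop:fluct}
There is a constant $\delta>0$, depending only on $\Gamma$ and $a$, such that
\[
 \int_\CK|N_0(k)-\nu|\dd k\ge\delta\rho\qquad\text{for all }\nu\in\R .
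\]
\end{proposition}

\begin{proof}
Fix $\gamma_0\in\Gamma\setminus\{0\}$. By Dirichlet's theorem on simultaneous
approximation, there is an integer $1\le l\le6^r$ such that each of the numbers
$l\rho_j|\gamma_0|/(2\pi)$, $j\le r$, is within $1/6$ of an integer. For
$\gamma:=l\gamma_0$ this implies $\cos(\rho_j|\gamma|)\ge1/2$, $j\le r$. Since
$\int_\CK\eu^{\iu\gamma\cdot k}\dd k=0$ and $\eu^{\iu\gamma\cdot n}=1$ for
$n\in\Gamma^*$,
\begin{equation}\label{eq:fourier}
 \int_\CK(N_0(k)-\nu)\eu^{\iu\gamma\cdot k}\dd k
 =\sum_{j=1}^r\int_{\{\la_j<\rho\}}\eu^{\iu\gamma\cdot\xi}\dd\xi .
\end{equation}
If the sets $\{\la_j<\rho\}$ are replaced by the balls $\{|\xi|<\rho_j\}$, the right
hand side becomes
\begin{equation}\label{eq:balls}
 4\pi\sum_{j=1}^r\frac{\sin(\rho_j|\gamma|)-\rho_j|\gamma|\cos(\rho_j|\gamma|)}{|\gamma|^3}
 \le-\frac{2\pi\rho_1}{6^{2r}|\gamma_0|^2}+\frac{4\pi r}{|\gamma_0|^3}\le-2\delta\rho
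\end{equation}
with $\delta:=\pi/(2c_16^{2r}|\gamma_0|^2)$, provided $\rho_0$ is large enough.

We estimate the error made in this replacement. By \eqref{eq:radial},
\[
 \{\la_j<\rho\}=\{t\theta:\ \theta\in\mathbb S^2,\ 0\le t<R_j(\theta)\},\qquad
 c_jR_j(\theta)+b_j(R_j(\theta)\theta)=\rho .
\]
Thus $|R_j-\rho_j|\le v/c_j$, and Lemma~\ref{lem:lip} gives
\[
 |R_j(\theta)-R_j(\theta')|\lesssim\frac v\rho\,|R_j(\theta)-R_j(\theta')|+v\,|\theta-\theta'| .
\]
Hence $R_j$ has Lipschitz constant $\lesssim v$. The error in the $j$-th term is
\[
 \int_{\mathbb S^2}\eu^{\iu\rho_j\gamma\cdot\theta}f_j(\theta)\dd\theta,\qquad
 f_j(\theta):=\int_0^{R_j(\theta)-\rho_j}\eu^{\iu t\gamma\cdot\theta}(\rho_j+t)^2\dd t ,
\]
and both the maximum of $|f_j|$ and the Lipschitz constant of $f_j$ are
$\lesssim v\rho^2$. In spherical coordinates with axis $\gamma$, the error equals
\[
 \int_0^{2\pi}\!\!\int_0^\pi\eu^{\iu\rho_j|\gamma|\cos\vartheta}\sin\vartheta\,
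 f_j(\vartheta,\varphi)\dd\vartheta\dd\varphi .
\]
One integration by parts in $\vartheta$ shows that its modulus is $\lesssim v\rho$.
For small $v_0$ the total error is therefore at most $\delta\rho$, and the claim
follows from \eqref{eq:fourier} and \eqref{eq:balls}.
\end{proof}

\section{Periodic coefficients: index estimates and absence of gaps}
\label{sec:per}

Let $V(x)=\sum_{m\in\Gamma^*}V_m\eu^{\iu m\cdot x}$ be a potential with
$v:=\|V\|_\infty$, and suppose that \eqref{eq:standing} holds. We apply
Section~\ref{sec:const} to the mean value $V_0$ and write
\[
 A_k+V-\rho=T_k+W,\qquad T_k:=A_k+V_0-\rho,\qquad W:=V-V_0 .
\]
Then $\|W\|\le2v$ and, by Parseval's identity,
\begin{equation}\label{eq:parseval}
 \sum_{m\in\Gamma^*}\|V_m\|^2\le qv^2 .
\end{equation}
The operator $T_k$ has an orthonormal basis of eigenfunctions
$\psi_{n,j}=|\Omega|^{-1/2}\eu^{\iu n\cdot x}u_{n,j}$ with unit vectors
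$u_{n,j}\in\C^q$ and eigenvalues $\la_j(n+k)-\rho$, where $n\in\Gamma^*$,
$j=1,\dots,q$. In this basis
\begin{equation}\label{eq:entries}
 (W\psi_{n,i},\psi_{n,j})=0,\qquad|(W\psi_{n,i},\psi_{n+m,j})|\le\|V_m\|,\quad m\ne0 .
\end{equation}

\subsection{A finite dimensional Schur complement}

Let $\CL$ be the span of all $\psi_{n,j}$ with $|n|\le2\rho/c_r$. This finite
dimensional space does not depend on $k$ and reduces $T_k$. By \eqref{eq:b}, all
eigenvalues of $T_k$ with $j>r$ are at most $-\rho/2$, and those with $j\le r$ and
$|n|>2\rho/c_r$ are at least $\rho/2$. Consequently, $|T_k|\ge\rho/2$ on $\CL^\perp$ and
\begin{equation}\label{eq:ind0}
 \ind(T_k|_\CL)=\nu_0+N_0(k),\qquad k\in\CK,
\end{equation}
where $\nu_0:=(q-r)\,\#\{n\in\Gamma^*:|n|\le2\rho/c_r\}$.

Let $W_{11},W_{12},W_{21},W_{22}$ be the entries of $W$ with respect to
$\CL\oplus\CL^\perp$. The operator $D_k:=T_k|_{\CL^\perp}+W_{22}$ is boundedly
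invertible with $\|D_k^{-1}\|\le4/\rho$, and $D_k^{-1}$ is norm continuous in $k$.
So the Schur complement
\[
 S_k:=T_k|_\CL+E_k,\qquad E_k:=W_{11}-W_{12}D_k^{-1}W_{21},
\]
is a continuous family of Hermitian matrices in the fixed space $\CL$, and
\begin{equation}\label{eq:kernel}
 \dim\ker S_k=\dim\ker(A_k+V-\rho),\qquad\|E_k-W_{11}\|\le\frac{16v^2}\rho\le v^2 .
\end{equation}

\subsection{The index estimate}

We compare $\ind S_k$ with \eqref{eq:ind0} by means of the following elementary
consequence of the min-max principle.

\begin{lemma}\label{lem:inertia}
Let $T$ and $E$ be Hermitian matrices in $\CL$. Suppose that $\CX\subset\CL$ is a
subspace of codimension $p$ such that $|(Eu,u)|<(|T|u,u)$ for
$u\in\CX\setminus\{0\}$. Then $|\ind(T+E)-\ind T|\le p$.
\end{lemma}

\begin{proof}
Let $\CL_-$ and $\CL_+$ be the spectral subspaces of $T$ for $(-\infty,0)$ and
$[0,\infty)$. Then $T+E$ is negative definite on $\CX\cap\CL_-$ and positive definite
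on $\CX\cap\CL_+$. These spaces have dimensions at least $\ind T-p$ and
$\dim\CL-\ind T-p$, respectively.
\end{proof}

\begin{proposition}\label{prop:index}
If $\max\{\rho^{-2},132\,v^2/w\}\le\eta<w$, then
\begin{equation}\label{eq:index}
 \int_\CK|\ind S_k-\nu_0-N_0(k)|\dd k\lesssim\rho^2\eta+\rho^2v^2\log^2\rho .
\end{equation}
\end{proposition}

\begin{proof}
Fix $k\in\CK$ and decompose $\CL=\CL_0\oplus\CL_1\oplus\CL_2$ into the spectral
subspaces of $|T_k|$ for $[0,\eta]$, $(\eta,w]$, and $(w,\infty)$. The first two are
spanned by eigenfunctions $\psi_{n,j}$ with $j\le r$. For
$u=u_1+u_2\in\CL_1\oplus\CL_2$, using \eqref{eq:kernel}, $w\le1$, and $v\le w/24$, we find
\begin{align}
 |(E_ku,u)-(Wu_1,u_1)|
 &\le4v\|u_1\|\,\|u_2\|+2v\|u_2\|^2+v^2\|u\|^2\notag\\
 &\le\frac{33v^2}w\|u_1\|^2+\Big(\frac w8+3v\Big)\|u_2\|^2\label{eq:far}\\
 &\le\frac\eta4\|u_1\|^2+\frac w4\|u_2\|^2\le\frac14(|T_k|u,u).\notag
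\end{align}

Let $P_1$ be the orthogonal projection onto $\CL_1$ and consider the Hermitian matrix
\[
 G_k:=|T_k|^{-1/2}P_1WP_1|T_k|^{-1/2}\quad\text{in }\CL_1 .
\]
It has at most $4\|G_k\|_{\rm HS}^2$ eigenvalues outside $[-\frac12,\frac12]$. Let $\CX$
consist of all $u\in\CL_1\oplus\CL_2$ for which $|T_k|^{1/2}u_1$ is orthogonal to the
corresponding eigenvectors. For $u\in\CX\setminus\{0\}$ we have
$|(Wu_1,u_1)|\le\frac12(|T_k|u_1,u_1)$, and so, by \eqref{eq:far},
\[
 |(E_ku,u)|\le\tfrac34(|T_k|u,u)<(|T_k|u,u).
\]
Now Lemma~\ref{lem:inertia} and \eqref{eq:ind0} yield
\begin{equation}\label{eq:pointwise}
 |\ind S_k-\nu_0-N_0(k)|\le\dim\CL_0+4\|G_k\|_{\rm HS}^2 .
\end{equation}

It remains to integrate over $k$. For the first term,
Proposition~\ref{prop:shell}~i) gives
\[
 \int_\CK\dim\CL_0\dd k=\sum_{j=1}^r|\Sigma_j(\eta)|\lesssim\rho^2\eta .
\]
For the second, let $g_j(\xi):=|\la_j(\xi)-\rho|^{-1}$ for
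$\xi\in\Sigma_j(w)\setminus\Sigma_j(\eta)$ and $g_j(\xi):=0$ otherwise. By
\eqref{eq:entries},
\[
 \|G_k\|_{\rm HS}^2\le\sum_{m\ne0}\|V_m\|^2\sum_{i,j=1}^r\sum_{n\in\Gamma^*}g_i(n+k)\,g_j(n+m+k).
\]
Let $\CD$ be the set of those numbers $2^{-l}w$, $l=0,1,2,\dots$, that exceed $\eta$.
Then $\#\CD\lesssim\log\rho$ and $g_j\le\sum_{s\in\CD}2s^{-1}\mathbf 1_{\Sigma_j(s)}$.
Hence Proposition~\ref{prop:shell}~ii) and \eqref{eq:parseval} imply
\begin{align*}
 \int_\CK\|G_k\|_{\rm HS}^2\dd k
 &\le\sum_{m\ne0}\|V_m\|^2\sum_{i,j=1}^r\,\sum_{s,t\in\CD}\frac4{st}\,
 |\Sigma_i(s)\cap(\Sigma_j(t)-m)|\\
 &\lesssim\rho^2v^2\log^2\rho .
\end{align*}
Together with \eqref{eq:pointwise}, this proves \eqref{eq:index}.
\end{proof}

\subsection{Absence of gaps}

We can now prove the two abstract results. The first concerns a single frequency
and is uniform in the potential.

\begin{theorem}\label{thm:pot}
Let $\Gamma\subset\R^3$ be a lattice and let $A=a(-\iu\nabla)$ with an isotropic
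symbol $a$. Then there exist $\rho_*>1$ and $\delta_*>0$, depending only on $\Gamma$
and $a$, with the following property. If $\omega\in\R$, $|\omega|\ge\rho_*$, and $V$ is
a potential with
\begin{equation}\label{eq:small}
 \|V\|_\infty\le\frac{\delta_*}{|\omega|^{1/2}\log|\omega|},
\end{equation}
then
\begin{enumerate}
\item[\rm i)] there is a segment $J\subset\CK$ such that
$\sum_{k\in J}\dim\ker(A_k+V-\omega)\ge\delta_*|\omega|$;
\item[\rm ii)] $\omega\in\sigma(A+V)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $-a$ is isotropic as well, we may assume that $\rho:=\omega>0$. Let
$\delta_*\le1$ and $\eta:=1/(\rho\log\rho)$. If $\rho_*$ is large, then \eqref{eq:small}
implies \eqref{eq:standing} and the assumption of Proposition~\ref{prop:index}. The
right hand side of \eqref{eq:index} is at most $\rho/\log\rho+\delta_*^2\rho$. So we
can choose $\delta_*$ and $\rho_*$ such that the left hand side is at most
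$\delta\rho/2$, with $\delta$ from Proposition~\ref{prop:fluct}. That proposition then
shows that
\[
 \int_\CK|\ind S_k-\nu|\dd k\ge\frac{\delta\rho}2\qquad\text{for all }\nu\in\R .
\]
Taking $\nu=\min_k\ind S_k$, we find $k_0,k_1\in\CK$ with
\[
 \ind S_{k_1}-\ind S_{k_0}\ge\frac{\delta\rho}{2|\CK|}.
\]
Order the eigenvalues of $S_k$ non-decreasingly; they are continuous in $k$. If
$\ind S_{k_0}<l\le\ind S_{k_1}$, then the $l$-th eigenvalue is non-negative at $k_0$ and
negative at $k_1$, so it vanishes somewhere on the segment $J$ from $k_0$ to $k_1$.
By \eqref{eq:kernel}, claim i) holds if $\delta_*\le\delta/(2|\CK|)$. Claim ii) follows
from i) and Proposition~\ref{prop:floquet}.
\end{proof}

\begin{theorem}\label{thm:BS}
Let $\CA$ be the block operator matrix \eqref{eq:block} and set $\beta:=2+\|B\|$. There
is a constant $K$, depending only on $\Gamma$ and $a$, such that the following hold.
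\begin{enumerate}
\item[\rm i)] $(-\infty,-\omega_*]\cup[\omega_*,\infty)\subset\sigma(\CA)$, where
\[
 \omega_*:=\max\big\{2\|C\|,\ K\beta^4\log^2\beta\big\}.
\]
\item[\rm ii)] For every $\alpha>\|B\|+\|C\|$, only finitely many gaps of $\CA$ meet
$\R\setminus(-\alpha,\alpha)$.
\end{enumerate}
\end{theorem}

\begin{proof}
i) Let $K\ge\max\{\rho_*,\eu^2\}$ and $t_0:=K\beta^4\log^2\beta$. Then $t_0\ge K$ and
\[
 \log t_0\le\log K+6\log\beta\le(2\log K+6)\log\beta .
\]
The function $t^{1/2}/\log t$ increases for $t\ge\eu^2$. Hence, for $|\omega|\ge\omega_*$,
\[
 \frac{|\omega|^{1/2}}{\log|\omega|}\ge\frac{K^{1/2}\beta^2}{2\log K+6}\ge\frac{2\beta^2}{\delta_*}
\]
if $K$ is large enough. By Proposition~\ref{prop:schur}~i) we have
$\|V_\omega\|_\infty\le2\beta^2/|\omega|$, so $V_\omega$ satisfies \eqref{eq:small}. The
claim follows from Theorem~\ref{thm:pot} and Proposition~\ref{prop:schur}~ii).

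ii) The eigenvalues of $A_k$ are $c_j|n+k|$, so $\sigma_{\rm ess}(A_k)\subset\{0\}$. Since
$\CA_k$ differs from $\diag(A_k,C)$ by a self-adjoint operator of norm $\|B\|$,
\[
 \sigma_{\rm ess}(\CA_k)\subset\big[-\|B\|-\|C\|,\ \|B\|+\|C\|\big]=:\Lambda .
\]
Let $I$ be a compact interval disjoint from $\Lambda$, and let $k_0\in\CK$. Enlarge $I$
to a compact interval $I'$, still disjoint from $\Lambda$, whose end-points do not
belong to $\sigma(\CA_{k_0})$. For $k\in\CK$ in a small closed ball around $k_0$, the
spectrum of $\CA_k$ in $I'$ consists of a fixed finite number of eigenvalues, which
are continuous in $k$ when ordered non-decreasingly. Each of them traces out a
compact interval. Finitely many such balls cover $\CK$. By
Proposition~\ref{prop:floquet}, $\sigma(\CA)\cap I$ is thus a finite union of closed
intervals, possibly degenerate. Together with i), this proves ii).
\end{proof}

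\begin{remark}
An estimate using only the norm of $W$ would give $\rho^2v$ on the right hand side of
\eqref{eq:index}. Since $\|V_\omega\|_\infty$ is of order $\|B\|^2/|\omega|$, this would
prove Theorem~\ref{thm:BS} only for small $\|B\|$. The quadratic dependence on $v$ in
\eqref{eq:index} removes that restriction.
\end{remark}

\section{Application to photonic crystals}\label{sec:app}

\subsection{The physical problem}

In units in which the speed of light is $1$, a time-harmonic field $u=(E,H)$ in a
medium with permittivity $\epsilon$ and permeability $\mu$ satisfies
\[
 Mu=\omega\,\CE(\cdot,\omega)u,\qquad
 M:=\begin{pmatrix}0&\iu\curl\\-\iu\curl&0\end{pmatrix},\qquad
 \CE:=\begin{pmatrix}\epsilon&0\\0&\mu\end{pmatrix}.
\]
The symbol of $M$ maps $(E,H)$ to $(-\xi\times H,\ \xi\times E)$. It has the double
eigenvalues $|\xi|$, $0$, $-|\xi|$ and is therefore isotropic. A real frequency $\omega$
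at which $\CE(\cdot,\omega)$ is bounded and Hermitian is called a \emph{band gap
frequency} if $M-\omega\CE(\cdot,\omega)$ is boundedly invertible in $L^2(\R^3;\C^6)$.

We consider the matrix version of \eqref{eq:DL},
\begin{equation}\label{eq:model}
 \CE(x,\omega)=I+\sum_{\ell=1}^L\frac{p_\ell(x)p_\ell(x)^*}{\omega_\ell(x)^2-\omega^2},
\end{equation}
with periodic $p_\ell\in L^\infty(\R^3;\C^{6\times6})$ and
$\omega_\ell\in L^\infty(\R^3;\R)$. Drude terms correspond to $\omega_\ell=0$, and empty
regions to $p_1=\dots=p_L=0$. The maximal plasma frequency $\omega_{\rm p}$ and the highest
resonance $\omega_{\rm r}$ are defined by
\[
 \omega_{\rm p}:=\Big\|\sum_{\ell=1}^Lp_\ell p_\ell^*\Big\|_\infty^{1/2},\qquad
 \omega_{\rm r}:=\max_\ell\|\omega_\ell\|_\infty .
\]

\subsection{Block operator matrix formulation and high frequencies}

\begin{theorem}\label{thm:Maxwell}
For every lattice $\Gamma\subset\R^3$ there is a constant $K$ such that no
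$\Gamma$-periodic medium \eqref{eq:model} has a band gap frequency $\omega$ with
\[
 |\omega|\ge\max\big\{2\omega_{\rm r},\ K(2+\omega_{\rm p})^4\log^2(2+\omega_{\rm p})\big\}.
\]
Moreover, for every $\alpha>\omega_{\rm p}+\omega_{\rm r}$, the band gap frequencies with
$|\omega|\ge\alpha$ form finitely many intervals.
\end{theorem}

\begin{proof}
In \eqref{eq:block} take $A=M$, $\mathfrak h=(\C^6)^{2L}$, and
\[
 B=\frac1{\sqrt2}\big(p_1\ \ p_1\ \cdots\ p_L\ \ p_L\big),\qquad
 C=\diag(\omega_1I,-\omega_1I,\dots,\omega_LI,-\omega_LI).
\]
Then $\|B\|=\omega_{\rm p}$, $\|C\|=\omega_{\rm r}$, and partial fractions give
\begin{equation}\label{eq:real}
 \omega\,\CE(x,\omega)=\omega+B(x)(C(x)-\omega)^{-1}B(x)^*,\qquad|\omega|>\|C\| .
\end{equation}
Thus $M-\omega\CE(\cdot,\omega)=M+V_\omega-\omega$. By Proposition~\ref{prop:schur}, a number
$\omega$ with $|\omega|>\omega_{\rm r}$ is a band gap frequency if and only if
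$\omega\notin\sigma(\CA)$. Now apply Theorem~\ref{thm:BS}.
\end{proof}

\begin{remark}
i) The same proof covers every medium of the form \eqref{eq:real}, with $\|B\|$ and
$\|C\|$ in place of $\omega_{\rm p}$ and $\omega_{\rm r}$. An example is a periodic cold plasma
in a bounded periodic magnetic field $b$, where $\mathfrak h=\C^3$ and
$C(x)y=\iu\,b(x)\times y$ in suitable units. Another is a medium with a continuum of
resonances,
\[
 \omega\,\CE(x,\omega)=\omega+\int_\R\frac{Q(x,t)}{t-\omega}\dd\tau(t),
\]
where $\tau$ is a finite measure with compact support, $Q\ge0$ is measurable and
periodic in $x$, and $\int Q(\cdot,t)\dd\tau(t)$ is bounded. Here
$\mathfrak h=L^2(\tau;\C^6)$, $C(x)$ is multiplication by $t$, and
$B(x)f=\int Q(x,t)^{1/2}f(t)\dd\tau(t)$.

ii) The first order systems of acoustics and of isotropic elasticity also satisfy
\eqref{eq:speeds}. So Theorem~\ref{thm:BS} applies to homogeneous acoustic or elastic
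media coupled to periodically distributed resonators as in \eqref{eq:block}.
\end{remark}

\subsection{A lower bound for the contrast}

Theorem~\ref{thm:pot} involves only one frequency. It therefore gives information for
an arbitrary dispersion law, including frequency independent coefficients.

\begin{theorem}\label{thm:contrast}
Let $\omega$ be a band gap frequency of a $\Gamma$-periodic medium with bounded
measurable Hermitian coefficients $\epsilon=\epsilon(\cdot,\omega)$ and
$\mu=\mu(\cdot,\omega)$. Let $\rho_*$, $\delta_*$ be the constants of
Theorem~{\rm\ref{thm:pot}} for $A=M$. If $\epsilon_0,\mu_0$ are positive numbers with
$\rho:=|\omega|\sqrt{\epsilon_0\mu_0}\ge\rho_*$, then
\begin{equation}\label{eq:contrast}
 \max\Big\{\Big\|\frac\epsilon{\epsilon_0}-I\Big\|_\infty,\
 \Big\|\frac\mu{\mu_0}-I\Big\|_\infty\Big\}>\frac{\delta_*}{\rho^{3/2}\log\rho}.
\end{equation}
\end{theorem}

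\begin{proof}
Let $U:=\diag\big((\mu_0/\epsilon_0)^{1/4}I,(\epsilon_0/\mu_0)^{1/4}I\big)$ and
$\widetilde\omega:=\omega\sqrt{\epsilon_0\mu_0}$. Then $UMU=M$ and
\[
 U(M-\omega\CE)U=M+V-\widetilde\omega,\qquad
 V:=-\widetilde\omega\,\diag\Big(\frac\epsilon{\epsilon_0}-I,\ \frac\mu{\mu_0}-I\Big).
\]
This operator is boundedly invertible. By Theorem~\ref{thm:pot}, it follows that
$\|V\|_\infty>\delta_*/(\rho^{1/2}\log\rho)$, which is \eqref{eq:contrast}.
\end{proof}

We do not claim that the exponent $3/2$ is optimal. What matters for
\eqref{eq:model} is that it is less than $2$. The wave number $\rho$ also becomes large
just below a resonance of a homogeneous host material, which leads to the following
statement at finite frequency.

\begin{corollary}
Let $\omega_0,p>0$ be constants, $\mu=I$, and
\[
 \epsilon(x,\omega)=\frac{p^2}{\omega_0^2-\omega^2}\,I+\widetilde\epsilon(x,\omega),
\]
where $\widetilde\epsilon(\cdot,\omega)$ is periodic, measurable, Hermitian, and uniformly
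bounded for real $\omega$ near $\omega_0$. Then some interval $(\omega_0-\varsigma,\omega_0)$,
$\varsigma>0$, contains no band gap frequency.
\end{corollary}

\begin{proof}
Choose $\epsilon_0=p^2/(\omega_0^2-\omega^2)$ and $\mu_0=1$. As $\omega\nearrow\omega_0$, we have
$\rho\to\infty$, and the left hand side of \eqref{eq:contrast} is $O(\rho^{-2})$.
\end{proof}

\subsection{Unbounded resonances}

The bound on the resonance frequencies in Theorem~\ref{thm:Maxwell} cannot be dropped,
even for a homogeneous medium with finite plasma frequency. Let $\mu=1$ and
\[
 \epsilon(\omega)=1+\sum_{\ell=1}^\infty\frac{2^{-\ell}}{\ell^2-\omega^2}.
\]
Then $\epsilon(\omega)<0$ in a right neighbourhood of each positive integer. The symbol of
$M-\omega\CE$ is unitarily equivalent to the direct sum of the numbers
$-\omega\epsilon(\omega)$ and $-\omega$ and of two copies of the matrix
\[
 \begin{pmatrix}-\omega\epsilon(\omega)&|\xi|\\|\xi|&-\omega\end{pmatrix},
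\]
whose determinant is $\omega^2\epsilon(\omega)-|\xi|^2$. If $\epsilon(\omega)<0$, the inverse of
the symbol is therefore bounded uniformly in $\xi$. So this medium has arbitrarily high
band gap frequencies.

\end{document}
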